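# Operator B-convexity at every exponent, and a Maurey–Pisier theorem for operator spaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $E\ne0$ be an operator space and let $X=S_2(E)$. Let $\Sigma$ be an infinite set, $(d_\sigma)_{\sigma\in\Sigma}$ positive integers, and $\zeta^\sigma\in U(d_\sigma)$ independent Haar unitaries. For finite $\Gamma\subset\Sigma$ put
$$\Delta_\Gamma=\sum_{\sigma\in\Gamma}d_\sigma^2,\qquad \|A\|_{\mathcal L^p_E(\Gamma)}^p=\sum_{\sigma\in\Gamma}d_\sigma\|A^\sigma\|^p_{S_p^{d_\sigma}(E)},\qquad T_\Gamma A=\sum_{\sigma\in\Gamma}d_\sigma\operatorname{tr}(A^\sigma\zeta^\sigma).$$
For $1\le p\le2$ let
$$t_p(\Gamma)=\|T_\Gamma:\mathcal L^p_E(\Gamma)\to L_2(\Omega;E)\|_{cb}.$$
We write $t_p(n)$ when $\Gamma$ consists of $n$ blocks of size one. As in [P], $E$ has *$\Sigma$-type $p$* if $\sup_\Gamma t_p(\Gamma)<\infty$. Let $R,C$ be the row and column spaces, and put $R_p=[R,C]_{1/p}$ and $C_p=[C,R]_{1/p}$.

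### Previous results

- Parcet [P, Theorem 3.2] proved that $\Sigma$-subtype, $B_\Sigma$-convexity and being uniformly non-$\mathcal L^1(\Sigma)$ are equivalent.
- He also showed that nontrivial $\Sigma$-type implies these properties. For blocks of size one, $R$ and $C$ disprove the converse, so the literal analogue of the Maurey–Pisier theorem fails [P, §5].
- Junge and Parcet [JP] proved that $B_\Sigma$-convexity is independent of $\Sigma$ and equivalent to K-convexity of $X$. They also showed that $L_p$ has sharp operator type $\min(p,p')$ and cotype $\max(p,p')$. Their convention for the exponent on $\Omega$ differs from that of [P].
- García-Cuerva and Parcet [GP, Theorem 3.10] proved that type 2 *together with* cotype 2 characterizes $OH$ up to complete isomorphism.

These are the strongest results I know for these notions. Lee [L] studies different notions of type and cotype.

### New results

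**Theorem A.** For every $E$, every finite $\Gamma$ and every $1\le p\le2$,
$$2^{-1/2}\,t_p(\Delta_\Gamma)\le t_p(\Gamma)\le1600\,t_p(\Delta_\Gamma).$$

In particular, $\Sigma$-type $p$ does not depend on $\Sigma$. We call it *operator type $p$*, and write $p(E)$ for the supremum of such $p$.

The next theorem extends Parcet's equivalences from $p=1$ to every exponent, with exact thresholds.

**Theorem B.** For $1\le p<2$ the following are equivalent.

- (a) $t_2(\Gamma)<\Delta_\Gamma^{1/p-1/2}$ for some finite $\Gamma\subset\Sigma$.
- (b) For some finite nonempty $\Gamma\subset\Sigma$ and some $\delta>0$, all $A^\sigma\in M_{d_\sigma}(X)$ satisfy
$$\inf_{B^\sigma\text{ unitary}}\Big\|\sum_{\sigma\in\Gamma}d_\sigma\operatorname{tr}(A^\sigma B^\sigma)\Big\|_X\le(1-\delta)\Delta_\Gamma^{1/p}\max_\sigma\|A^\sigma\|_{M_{d_\sigma}(X)}.$$
- (c) $X$ does not contain the Banach spaces $\mathcal L^p(\Gamma)$, $\Gamma\subset\Sigma$, with uniformly bounded distortion.
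- (c′) For some $\Gamma\subset\Sigma$ and $\varepsilon>0$, $X$ does not contain $\mathcal L^p(\Gamma)$ with distortion $1+\varepsilon$.
- (d) The Banach space $X$ has type strictly greater than $p$.

The main result identifies the obstruction to operator type. Parcet's examples turn out to be the only ones.

**Theorem C.**

1. $p(E)$ is the smallest $s\in[1,2]$ such that $R_s$ or $C_s$ embeds completely isometrically in an ultrapower of $S_2(E)$. The same holds with "isomorphically" in place of "isometrically".
2. If $p(E)>1$, then $S_2(E)$ contains neither the spaces $R^n$ nor the spaces $C^n$ uniformly completely isomorphically. If $p(E)=1$, it contains one of these two families $(1+\varepsilon)$-completely isomorphically for every $\varepsilon>0$.

Say that $E$ has *operator cotype* $q\ge2$ if the maps $\sum_{k\le n}\epsilon_kx_k\mapsto(x_k)$, from a subspace of $L_2(\Omega;E)$ to $\ell_q^n(E)$, are uniformly completely bounded. Here and below, the $\epsilon_k$ are independent Steinhaus variables.

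**Corollary D.**

1. $p(E^*)=p(E)$, and the infimum of the operator cotypes of $E$ is the conjugate exponent $p(E)'$.
2. If $E$ has operator type 2 **or** operator cotype 2, then $E$ is completely isomorphic to some $OH(I)$.

**Sources of ideas.** The use of independent tensor copies comes from [JP]. Lemma 2 uses Keyl's measurement [K]. Lemmas 4 and 5 were suggested by coherent teleportation and superdense coding [H], and by compression with quantum side information and state splitting [DW, ADHW]. Lemma 3 combines Hahn–Banach separation with the tensor-power trick; compare [AN].

## 2. Standard tools

Let $F$ be any operator space. Facts (F1) and (F2) are from [Pi1, Chapters 1–3 and 5].

**(F1)** If $1/p=1/q+1/r$, then
$$\|x\|_{S_p(F)}=\inf_{x=ayb}\|a\|_{2r}\|y\|_{S_q(F)}\|b\|_{2r}.$$
Also $\|x\|_{M_d(F)}=\sup\{\|axb\|_{S_p^d(F)}:\|a\|_{2p},\|b\|_{2p}\le1\}$. Hence $\|u\|_{cb}=\|\mathrm{id}_{S_p}\otimes u\|$ for any linear map $u$ and any $p$.

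**(F2)** $S_p(F)=C_p\otimes_hF\otimes_hR_p$, and block diagonal matrices carry the $\ell_p$-sum norm. Fubini's theorem and complex interpolation hold completely isometrically. The Minkowski map $L_p(L_q(F))\to L_q(L_p(F))$ is completely contractive for $p\le q$. The functor $S_p^d$ commutes with ultrapowers. Under the trace pairing, $S_2^d(F)^*=S_2^d(F')$, where $F'=(F^*)^{op}$.

**(F3)** [Pi2] A completely positive map $\Psi$ between $L_2$-spaces of hyperfinite tracial von Neumann algebras satisfies $\|\Psi\otimes\mathrm{id}_F\|_{cb}\le\|\Psi\|$. This is at most 1 if $\Psi$ is unital and trace preserving.

**(F4)** For finitely many scalar matrices $a_i$ there are $N$ and unitaries $U_i\in M_N$ with
$$\Big\|\sum a_i\otimes U_i\Big\|\le3\max\Big\{\Big\|\sum a_i^*a_i\Big\|^{1/2},\Big\|\sum a_ia_i^*\Big\|^{1/2}\Big\}.$$
Indeed, the inequality holds with constant 2 for free Haar unitaries [HP], and independent Haar unitary matrices converge strongly to these [CM].

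**(F5)** [MP, Kr] Let $1\le p<2$. An infinite-dimensional Banach space with no type greater than $p$ contains every $\ell_p^n$ almost isometrically.

**Conventions.** An unmarked norm of a scalar matrix is its operator norm. An unmarked norm of a rectangular matrix over an operator space $F$ is its $S_2(F)$-norm. The normalized trace is $\tau$.

Since $S_2(X)\cong X$, matrices over $X$ may be regarded as elements of $X$. For a scalar matrix $a$ we have $\|a\otimes x\|=\|a\|_2\|x\|$. By approximation with simple functions, the inequalities we use in $X$ also hold in $L_2(\Omega;X)$.

## 3. Proof of Theorem A

First consider one block of size $d$, and write $\mathcal L^p_E(d)$ for its space. Put $m=d^2$ and $\mathcal N=(M_d^{\otimes m},\tau)$. Let $\pi_k:M_d\to\mathcal N$ be the embedding as the $k$-th factor. The projections
$$\Phi_k=d^{-1}\sum_{i,j}\pi_k(e_{ij})\otimes e_{ij}\in\mathcal N\otimes M_d$$
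satisfy $(\tau\otimes\mathrm{id})\Phi_k=d^{-2}1$, and $\Phi_kh\Phi_k=d^{-1}\operatorname{tr}(h)\Phi_k$ for $h$ in the last factor $M_d$.

**Lemma 1.** For $1\le p\le2$, the following maps have cb-norm at most $\sqrt2$:
$$J:\mathcal L_E^p(d)\to L_2(\mathcal N;\ell_p^m(E)),\qquad JA=(\pi_k(A))_k,$$
$$K:\ell_p^m(E)\to L_2(\mathcal N;\mathcal L_E^p(d)),\qquad Kx=\sum_k\Phi_k\otimes x_k.$$

*Proof.* By interpolation it suffices to treat $p=2$ and $p=1$.

Let $p=2$. Then $J$ is a complete isometry. The scalar map $K$ is completely positive, and
$$d\,(\tau\otimes\operatorname{tr})\Big|\sum x_k\Phi_k\Big|^2=\sum|x_k|^2+d^{-2}\sum_{k\ne l}\bar x_kx_l\le2\sum|x_k|^2.$$
Now apply (F3).

Let $p=1$. For operator spaces $G_1,G_2$, the natural map $(G_1\otimes_hG_2)\widehat\otimes E\to G_1\otimes_hE\otimes_hG_2$ is completely contractive, by the definition of the Haagerup norm. The domains of $J$ and $K$ are projective tensor products with $E$. So by (F2) we may assume $E=\mathbb C$.

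For $K$ we have
$$\|K\|_{cb}=\max_k\|\Phi_k\|_{L_2(\mathcal N;\mathcal L^1(d))}\le\Big\|\sum e_{ij}\otimes e_{ij}\Big\|_{M_d(S_1^d)}=1.$$
For $J$, the identity $CB(S_1^d,F)=M_d(F)$ gives $\|J\|_{cb}=\|(\Phi_k)_k\|_{M_d(L_2(\mathcal N;\ell_1^m))}$. We use (F1) and the inequality [JP, Lemma 2.2]
$$\|(a_kb_k)_k\|_{L_2(\ell_1)}\le\Big\|\sum a_ka_k^*\Big\|_2^{1/2}\Big\|\sum b_k^*b_k\Big\|_2^{1/2}.$$
They give $\|J\|_{cb}\le\sup\|a(\sum\Phi_k)a^*\|_2$, where $a$ runs over the unit ball of $S_4^d$. With $h=a^*a$, the square of this norm is
$$\sum_{k,l}(\tau\otimes\operatorname{tr})(h\Phi_kh\Phi_l)=\frac{m(m-1)}{d^4}\operatorname{tr}(h^2)+\frac m{d^3}(\operatorname{tr}h)^2\le2.\qquad\square$$

For general $\Gamma$, put $\Delta=\Delta_\Gamma$ and $\mathcal N=\bigotimes_\sigma\mathcal N_\sigma$, and apply $J$ and $K$ block by block. By Minkowski's inequality, the resulting maps
$$J:\mathcal L^p_E(\Gamma)\to L_2(\mathcal N;\ell_p^\Delta(E)),\qquad K:\ell_p^\Delta(E)\to L_2(\mathcal N;\mathcal L^p_E(\Gamma))$$
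still have cb-norm at most $\sqrt2$.

**The lower bound.** For $x=(x_{\sigma k})\in X^\Delta$,
$$T_\Gamma Kx=\sum_{\sigma,k}\pi_{\sigma k}\big((\zeta^\sigma)^{\mathsf T}\big)\otimes x_{\sigma k}.$$
For fixed $\zeta$ these unitary coefficients commute, so they can be diagonalized simultaneously. Writing $\epsilon x=(\epsilon_{\sigma k}x_{\sigma k})$, we obtain
$$\mathbb E_\epsilon\|T_\Gamma K(\epsilon x)\|^2=\mathbb E_\epsilon\Big\|\sum\epsilon_{\sigma k}x_{\sigma k}\Big\|_X^2.\tag{1}$$
The elements $x$ and $\epsilon x$ have the same norm in $S_2(\ell_p^\Delta(E))$. Therefore $t_p(\Delta)\le\sqrt2\,t_p(\Gamma)$.

**Lemma 2.** Let $d\ge8$ and $m=\lfloor d^2/64\rfloor$. There are a unital, trace preserving, completely positive map $\Psi:M_d^{\otimes m}\to L_\infty(\Omega)$ and a random Hermitian matrix $D$, with law invariant under unitary conjugation, such that
$$\Psi\Big(\sum_{k\le m}\pi_k(b-\tau(b)1)\Big)=\operatorname{tr}(bD)\quad(b\in M_d),\qquad\mathbb E\|D\|_1\ge d^2/256.$$

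*Proof.* Decompose $(\mathbb C^d)^{\otimes m}$ under $U(d)$. Choose a highest weight $\nu$ with probability proportional to the dimension of its isotypic component. Choose an independent Haar unitary $V\in U(d)$. Let $q_\nu$ be the projection onto the highest weight vectors of weight $\nu$, and set
$$\Psi(y)=\operatorname{tr}\big(y\,V^{\otimes m}q_\nu V^{*\otimes m}\big)/\operatorname{tr}q_\nu.$$
This map is unital and completely positive. It preserves the trace by Schur's lemma. On a unit vector of weight $\nu$, the operator $\sum\pi_k(b)$ has expectation $\sum\nu_ib_{ii}$. So the required identity holds with $D=V\operatorname{diag}(\nu_i-m/d)V^*$.

By Schur–Weyl duality and the Robinson–Schensted correspondence [S], the number of nonzero $\nu_i$ is distributed as the length of the longest strictly decreasing subsequence of a uniform word in $\{1,\dots,d\}^m$. For $r=\lceil d/2\rceil$, the probability that this length is at least $r$ is at most
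$$\binom mr\frac1{r!}\le\Big(\frac{e^2m}{r^2}\Big)^r\le\Big(\frac{e^2}{16}\Big)^r\le\frac12.$$
Otherwise at least $d/2$ eigenvalues of $D$ equal $-m/d$. Since $\operatorname{tr}D=0$, this gives $\|D\|_1\ge m$. Finally, $m\ge d^2/128$. $\square$

**The upper bound.** Let $A$ have norm one in $S_2(\mathcal L^p_E(\Gamma))$, and put $t=t_p(\Delta)$. Let $B^\sigma=A^\sigma W_\sigma$ with independent Haar unitaries $W_\sigma$. By the bound for $J$, for every value of $W$,
$$\mathbb E_\epsilon\Big\|\sum_{\sigma,k}\epsilon_{\sigma k}\pi_{\sigma k}(B^\sigma)\Big\|^2_{L_2(\mathcal N;X)}\le2t^2.\tag{2}$$
The same holds for every subsum.

First consider the blocks with $d_\sigma<8$. Keep only the terms with $k=1$ and apply $\tau$. This gives $\|\sum\tau(A^\sigma\zeta^\sigma)\|\le\sqrt2t$. By the contraction principle, these blocks contribute at most $49\sqrt2t$ to $\|T_\Gamma A\|$.

For the other blocks keep the terms with $k\le\lfloor d_\sigma^2/64\rfloor$. Replacing Steinhaus variables by random signs in (2) costs a factor of at most 2. Symmetrization then gives
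$$\Big\|\sum_{\sigma,k}\pi_{\sigma k}(B^\sigma-\tau(B^\sigma)1)\Big\|\le4\sqrt2t.$$
To see this, note that the sum is the image under $\mathrm{id}\otimes\tau$ of $\sum(\pi_{\sigma k}(B^\sigma)\otimes1-1\otimes\pi_{\sigma k}(B^\sigma))$. Exchanging the two copies of one tensor factor changes the sign of exactly one term.

Now apply $\bigotimes_\sigma\Psi_\sigma$ and (F3) to get $\|\sum\operatorname{tr}(A^\sigma W_\sigma D_\sigma)\|\le4\sqrt2t$. Write $D_\sigma=S_\sigma|D_\sigma|$ with $S_\sigma$ unitary. The matrices $\zeta^\sigma=W_\sigma S_\sigma$ are independent Haar unitaries, independent of $(D_\sigma)$. Conditioning on them gives
$$\Big\|\sum c_\sigma d_\sigma\operatorname{tr}(A^\sigma\zeta^\sigma)\Big\|\le4\sqrt2t,\qquad c_\sigma=d_\sigma^{-2}\,\mathbb E\|D_\sigma\|_1\ge1/256.$$
By the contraction principle, $\|T_\Gamma A\|\le(49+1024)\sqrt2t\le1600t$. This proves Theorem A. $\square$

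## 4. Proof of Theorem B

The following lemma removes subexponential distortion. It is used again for Theorem C. Linear maps act on matrices entrywise.

**Lemma 3.** Let $F$ be a finite-dimensional operator space. Let $\mathcal A$ be the class of all square matrices over $F$, or the class of all diagonal ones. Suppose that linear maps $u_N:F^{\otimes N}\to L_2(\Omega_N;X)$ satisfy
$$\|u_N(a^{\otimes N})\|^{1/N}\to\|a\|\qquad(a\in\mathcal A).$$
Then for all $a_1,\dots,a_s\in\mathcal A$ and $\delta>0$ there is a linear $u:F\to X$ with $\big|\|u(a_i)\|-\|a_i\|\big|<\delta$ for every $i$.

*Proof.* The vectors $(\|u(a_i)\|^2)_i$, for $u:F\to X$, form a convex cone, because $X\oplus_2X\subset X$. Suppose that $(\|a_i\|^2)_i$ is outside its closure. Then there are real $c_i$ with $\sum c_i\|a_i\|^2>0$ and $\sum c_i\|u(a_i)\|^2\le0$ for all $u$. Put
$$b=\bigoplus_{c_i>0}\sqrt{c_i}\,a_i,\qquad a=\bigoplus_{c_i<0}\sqrt{-c_i}\,a_i,$$
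an empty sum being $0$. Then $\|b\|>\|a\|$, while $\|u(b)\|\le\|u(a)\|$ for every $u:F\to X$. By integration, the latter also holds for maps into $L_2(\Omega;X)$.

Apply it to the maps $f\mapsto u_N(a^{\otimes j}\otimes f\otimes b^{\otimes(N-j-1)})$ for $0\le j<N$. This gives $\|u_N(b^{\otimes N})\|\le\|u_N(a^{\otimes N})\|$. Taking $N$-th roots gives a contradiction. $\square$

**(d)⇒(a).** If $X$ has type $q>p$, then $t_2(n)\le Cn^{1/q-1/2}$. Apply Theorem A with $\Gamma$ large.

**(a)⇒(b).** The infimum is at most $\|T_\Gamma A\|$. Moreover $\|A\|_{\mathcal L^2_X(\Gamma)}\le\Delta_\Gamma^{1/2}\max\|A^\sigma\|_{M_{d_\sigma}(X)}$.

**(b)⇒(d).** For any finite family of dimensions $\Gamma$, let
$$s(\Gamma)=\sup\big\{\|T_\Gamma A\|_{L_2(\Omega;X)}:\ \|A^\sigma\|_{S_2(X)}\le\sqrt{d_\sigma}\text{ for all }\sigma\big\}.$$

We first show that (b) gives $s(\Gamma)\le(1-\delta)\Delta_\Gamma^{1/p}$. Take $A$ as in the supremum. Put $\tilde A^\sigma=U_\sigma A^\sigma V_\sigma$ with independent Haar unitaries, and regard it as a matrix over $L_2(\Omega;X)$. For all unitaries $B^\sigma$, the norm of $\sum d_\sigma\operatorname{tr}(\tilde A^\sigma B^\sigma)$ equals $\|T_\Gamma A\|$.

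Since $\operatorname{tr}(PQPQ)\le\operatorname{tr}(P^2Q^2)$ for $P,Q\ge0$, we have $\mathbb E\|aU\xi\|_4^4\le d^{-1}\|a\|_4^4\|\xi\|_4^4$ for $a,\xi\in M_d$. Write $A^\sigma=\xi Y\eta$ with $\|Y\|_{M_{d_\sigma}(X)}\le1$. For $\|a\|_4,\|b\|_4\le1$ we get
$$\mathbb E\|a\tilde A^\sigma b\|^2\le d_\sigma^{-1}\|\xi\|_4^2\|\eta\|_4^2.$$
By (F1), $\|\tilde A^\sigma\|_{M_{d_\sigma}(L_2(\Omega;X))}\le1$. Applying (b) to $\tilde A$ gives the claim.

Next let $\Gamma\otimes\Gamma'$ be the family $(d_\sigma d_{\sigma'})$. We check, as in [P, Lemma 4.1], that $s(\Gamma\otimes\Gamma')\le s(\Gamma)s(\Gamma')$. Replace $\zeta^{\sigma\sigma'}$ by $\zeta^{\sigma\sigma'}(\zeta^\sigma\otimes\zeta^{\sigma'})$. Condition on the $\zeta^{\sigma\sigma'}$ and absorb them into $A$. The sum becomes $T_\Gamma Y$, where
$$Y^\sigma=\sum_{\sigma'}d_{\sigma'}(\mathrm{id}\otimes\operatorname{tr})\big(A^{\sigma\sigma'}(1\otimes\zeta^{\sigma'})\big)$$
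has norm at most $s(\Gamma')\sqrt{d_\sigma}$ as a matrix over $L_2(\Omega;X)$. This proves submultiplicativity.

Suppose now that (d) fails. Apply (1) to the almost isometric $\ell_p$-bases given by (F5), and use Lemma 1 with exponent 2 on each block. This gives $\sqrt2\,s(\Gamma')\ge\Delta_{\Gamma'}^{1/p}$ for every $\Gamma'$. For $\Gamma'=\Gamma^{\otimes N}$ we obtain $\sqrt2(1-\delta)^N\ge1$ for all $N$, a contradiction.

**(d)⇒(c)⇒(c′).** The space $\mathcal L^p(\Gamma)$ contains $\ell_p^{|\Gamma|}$ isometrically, which gives the first implication. The second is trivial.

**(c′)⇒(d).** Suppose that (d) fails, and fix $d$. For each $m$ choose $x_1,\dots,x_m\in X$ that are $(1+1/m)$-equivalent to the basis of $\ell_p^m$. Put
$$v_m(a)=m^{-1/p}\sum_k\pi_k(a)\otimes x_k\in L_2(M_d^{\otimes m};X)\subset X\qquad(a\in M_d).$$
For normal $a$, diagonalization and the law of large numbers give $\|v_m(a)\|\to\|a\|_{L_p(\tau)}$. Splitting into real and imaginary parts gives $\limsup\|v_m(a)\|\le2\|a\|_{L_p(\tau)}$ for all $a$.

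Let $\mathcal E$ be the projection onto the diagonal in an eigenbasis of $\operatorname{Re}a$. By (F3) applied to $\mathcal E^{\otimes m}$,
$$\liminf\|v_m(a)\|\ge\|\mathcal Ea\|_{L_p(\tau)}\ge\|\operatorname{Re}a\|_{L_p(\tau)}.$$
The same holds for $\operatorname{Im}a$. By compactness of the unit sphere, every $S_p^d$ therefore embeds in $X$ with distortion at most 5.

Take $F=S_p^d$, and let $u_N$ be such embeddings of $S_p^{d^N}$, of norm one. Schatten norms are multiplicative under tensor products, so Lemma 3 applies to the diagonal matrices. Using a fine net of the unit sphere, we see that $S_p^d$ embeds in $X$ almost isometrically. Each $\mathcal L^p(\Gamma)$ is isometric to a subspace of some $S_p^d$, so (c′) fails. $\square$

## 5. Column and row constants

For $x\in X^n$, let $\operatorname{col}x$, $\operatorname{row}x$ and $\operatorname{diag}x$ be the corresponding matrices. Put $\ell(x)=\|\operatorname{diag}x\|=(\sum\|x_k\|^2)^{1/2}$. Let $\lambda(n)$ and $\rho(n)$ be the best constants in
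$$\|\operatorname{col}x\|\le\lambda(n)\ell(x),\qquad\|\operatorname{row}x\|\le\rho(n)\ell(x).$$
Replacing $E$ by $E^{op}$ exchanges rows with columns and $\lambda$ with $\rho$. So each statement below has a transposed version.

The sequence $\lambda$ is nondecreasing and submultiplicative. Also $1\le\lambda(n)\le n^{1/4}$, by interpolation between the bounds $\sqrt n$ for $S_\infty$ and $1$ for $S_1$. Put $\kappa=\inf_{n\ge2}\log\lambda(n)/\log n\in[0,1/4]$. Then
$$n^\kappa\le\lambda(n)\le C_\varepsilon n^{\kappa+\varepsilon}\qquad(\varepsilon>0).\tag{3}$$
Define $\tilde\kappa$ from $\rho$ in the same way. We shall prove that
$$\frac1{p(E)}=\frac12+2\max(\kappa,\tilde\kappa).\tag{4}$$

Let $\mathcal F_n=n^{-1/2}(\omega^{jk})$ be the Fourier matrix, where $\omega=e^{2\pi i/n}$. Let $\mathcal W_n\subset M_n$ be the set of the $n^2$ Weyl unitaries. The matrix $Q_{W,(i,j)}=n^{-1/2}W_{ij}$ is unitary, and $\sum_WW^*bW=n\operatorname{tr}(b)1$.

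**Lemma 4.**

1. $\lambda(n)$ is also the best constant in $\ell(z)\le\lambda(n)\|\operatorname{row}z\|$ for $z\in X^n$.
2. $E$ and $E'=(E^*)^{op}$ have the same constants $\lambda(n)$.
3. $\sup_{0\ne w\in X^n}\|\operatorname{col}w\|/\|\operatorname{row}w\|\ge\lambda(n^2)$.

*Proof.* (1) Given $z$, put $x_j=n^{-1/2}\operatorname{row}_k(\omega^{jk}z_k)$. Then $\ell(x)=\|\operatorname{row}z\|$, and $\operatorname{col}x=\mathcal F_n\operatorname{diag}z$ has norm $\ell(z)$. Conversely, given $x$, put $z_j=n^{-1/2}\operatorname{col}_k(\omega^{jk}x_k)$. Then $\ell(z)=\|\operatorname{col}x\|$ and $\|\operatorname{row}z\|=\ell(x)$.

(2) Under the trace pairing, the adjoint of $x\mapsto\operatorname{col}x$ is $\operatorname{row}z\mapsto z$. Now use part 1.

(3) Given $(z_W)_{W\in\mathcal W_n}$, put $w_j=n^{-1/2}\operatorname{row}_W(We_j\otimes z_W)$. Up to permutations,
$$\operatorname{row}w=n^{-1/2}\operatorname{row}_W(W\otimes z_W),\qquad\operatorname{col}w=Q^{\mathsf T}\operatorname{diag}z.$$
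Multiplying the first matrix on the right by $\operatorname{diag}(W^*)$ shows that its norm is $\|\operatorname{row}z\|$. The second has norm $\ell(z)$. Now use part 1. $\square$

The point of the next lemma is that the number of terms does not appear in the estimates. For scalar matrices $a=(a_k)_{k\le n}$ and $x\in X^n$, write $a\cdot x=\sum a_k\otimes x_k$.

**Lemma 5.** Let $m\ge1$ be an integer. Let $u_k,v_k,a_k$ be scalar matrices, and let $y_k,z_k$ be matrices over $X$ of compatible sizes.

1. If $\|v_k\|\le1$ and $\sum v_k^*v_k\le m$, then $\|\operatorname{col}(y_kv_k)\|\le3\lambda(m)\ell(y)$.
2. If $\|u_k\|\le1$ and $\sum u_ku_k^*\le m$, then $(\mathbb E\|\sum\epsilon_ku_kz_k\|^2)^{1/2}\le3\rho(m)\|\operatorname{col}z\|$.
3. Suppose that the $a_k$ have size $d\times d'$ and that $s>0$. Suppose that $\|\sum t_ka_k\|_2\le s\|t\|_2$ for all $t\in\mathbb C^n$, and that $d\|\sum a_k^*a_k\|\le ms^2$. Then $\|a\cdot x\|\le3s\lambda(m)\|\operatorname{row}x\|$.

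*Proof.* (1) Apply (F4) to the coefficients $m^{-1/2}e_{kj}\otimes v_k$, where $j\le m$. Their row and column norms are at most 1. So there are unitaries $U_{kj}\in M_N$ such that the block matrix $V=m^{-1/2}(v_k\otimes U_{kj})_{k,j}$ has norm at most 3.

Let $Y=\operatorname{diag}(y_k\otimes1_N)$, which has norm $\sqrt N\ell(y)$. Multiplying the $j$-th block column of $YV$ on the left by $\operatorname{diag}_k(1\otimes U_{kj}^*)$ shows that its norm is $\sqrt{N/m}\,\|\operatorname{col}(y_kv_k)\|$. Lemma 4(1), applied to these $m$ block columns, gives
$$\sqrt N\|\operatorname{col}(y_kv_k)\|\le\lambda(m)\|YV\|\le3\lambda(m)\sqrt N\ell(y).$$

(2) It suffices to prove this for random signs, since we can then replace $z_k$ by $\epsilon_kz_k$ and average. Enumerate the sign sequences as $(r_{jk})_k$, $1\le j\le L$. Put $c_j=L^{-1/2}\operatorname{row}_k(r_{jk}u_k)$ and $Z=\operatorname{col}z$. We must bound $\ell((c_jZ)_j)$.

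We have $\sum c_j^*c_j=\operatorname{diag}(u_k^*u_k)\le1$ and $\|c_j\|^2\le m/L$. For $l\le L$ let $g_l=\operatorname{col}_j(e^{2\pi ijl/L}c_j)$. Then $\|g_l\|\le1$ and $\sum_lg_lg_l^*=L\operatorname{diag}(c_jc_j^*)\le m$. The transposed version of part 1 gives
$$\|\operatorname{row}_l(g_lZ)\|\le3\rho(m)\sqrt L\|Z\|.$$
Since $\operatorname{row}_l(g_lZ)=\sqrt L\operatorname{diag}(c_jZ)\mathcal F_L$, this is the claim.

(3) Let $B$ be the $n\times dd'$ matrix $B_{k,(i,j)}=(a_k)_{ij}$, so that $\|B\|\le s$. For $W\in\mathcal W_d$ put $v_W=s^{-1}B(W\otimes1_{d'})$. These are contractions, and
$$\sum_Wv_W^*v_W=ds^{-2}\,1_d\otimes\sum_ka_k^*a_k\le m.$$
By part 1, the matrix $M=\operatorname{col}_W((\operatorname{row}x)v_W)$ has norm at most $3\lambda(m)d\|\operatorname{row}x\|$. Its entries are
$$M_{W,(i',j)}=s^{-1}\sum_iW_{ii'}(a\cdot x)_{ij}.$$
Thus $M=s^{-1}\sqrt d\,Q\,(1_d\otimes(a\cdot x))$, up to a permutation of indices. Hence $\|M\|=s^{-1}d\|a\cdot x\|$. $\square$

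We also need the usual dyadic decomposition from interpolation theory.

**Lemma 6.** Let two norms on a finite-dimensional space satisfy $2^i\|\cdot\|_0\le\|\cdot\|_1\le2^l\|\cdot\|_0$, with integers $i<l$. Let $0\le\theta\le1$, and let $a$ have complex interpolation norm $\|a\|_\theta\le1$. Then $a=\sum_{j=i}^la^{(j)}$, with
$$\|a^{(j)}\|_0\le3\cdot2^{-j\theta},\qquad\|a^{(j)}\|_1\le3\cdot2^{j(1-\theta)}.$$

*Proof.* The $K$-functional satisfies $K(t,a)\le t^\theta$. So $a=b_j+c_j$ with $\|b_j\|_0\le2^{-j\theta}$ and $\|c_j\|_1\le2^{j(1-\theta)}$. Take $a^{(i)}=c_i$ and $a^{(l)}=b_{l-1}$. For $i<j<l$ take $a^{(j)}=c_j-c_{j-1}=b_{j-1}-b_j$. $\square$

**Proposition 7.** If $1\le p<2$ and $1/p>1/2+2\max(\kappa,\tilde\kappa)$, then $E$ has operator type $p$.

*Proof.* Put $1/r=1/p-1/2$. Let $x_1,\dots,x_n\in S_p^d(E)$ satisfy $\sum\|x_k\|_{S_p(E)}^p<1$. By (F1), it suffices to bound $\sum\epsilon_kx_k$ in $S_p^d(L_2(\Omega;E))$, uniformly in $n$ and $d$.

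By (F1) we can write $x_k=a_ky_kb_k$, where $a_k,b_k$ are positive and invertible and
$$\sum\|a_k\|_{2r}^{2r}\le1,\qquad\ell(y)\le1,\qquad\sum\|b_k\|_{2r}^{2r}\le1.$$
Put $a=(\sum a_k^{2r})^{1/2r}$ and $b=(\sum b_k^{2r})^{1/2r}$, and let $u_k=a^{-1}a_k$ and $v_k=b_kb^{-1}$. Since $\|a\|_{2r},\|b\|_{2r}\le1$, the norm to be estimated is at most $(\mathbb E\|\sum\epsilon_ku_ky_kv_k\|^2)^{1/2}$.

Consider the norms $\|v\|_0=\max\|v_k\|$ and $\|v\|_1=\|\sum v_k^*v_k\|^{1/2}$. The analytic function $f(z)=(b_k^{rz}b^{-rz})_k$ satisfies $\|f(it)\|_0=\|f(1+it)\|_1=1$ and $f(1/r)=v$. Lemma 6, with $i=0$, gives
$$v=3\sum_{j\ge0}2^{-j/r}v^{(j)},\qquad\|v_k^{(j)}\|\le1,\qquad\sum_kv_k^{(j)*}v_k^{(j)}\le4^j.$$
Decompose $u$ in the transposed way. By Lemma 5(2), followed by Lemma 5(1),
$$\Big(\mathbb E\Big\|\sum\epsilon_ku_ky_kv_k\Big\|^2\Big)^{1/2}\le81\sum_{i\ge0}2^{-i/r}\rho(4^i)\sum_{j\ge0}2^{-j/r}\lambda(4^j).$$
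Both series converge, by (3) and its transposed version. $\square$

## 6. The embedding theorem

Put $\theta=1/2-2\kappa$ and $H=[C,R]_\theta$. Thus $H=R_s$ with $1/s=1/2+2\kappa$. Under the canonical bilinear pairing, $H'=H$.

We identify an $n$-tuple $a$ of scalar matrices with the matrix $\sum a_k\otimes e_k$ over $H^n$. For $w\in X^n$, define the seminorm
$$|a|_w=\Big(\int_{U(n)}\|a\cdot(Uw)\|^2\,dU\Big)^{1/2}.$$
For matrices with at most $D$ rows and $D$ columns, we write $A\lesssim B$ if $A\le C_\varepsilon(nD)^\varepsilon B$ for every $\varepsilon>0$. Here $C_\varepsilon$ depends only on $E$ and $\varepsilon$.

**Proposition 8.** If $\|\operatorname{row}w\|=n^{1/2-\kappa}$, then $|a|_w\lesssim\|a\|_{S_2(H^n)}$.

*Proof.* **Step 1.** Let $P\in M_n$ be an orthogonal projection of rank $k\ge1$. We claim that
$$\Big(\int\|\operatorname{row}(PUw)\|^2dU\Big)^{1/2}\lesssim k^{1/2-\kappa}.\tag{5}$$
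The integral depends only on $k$. Apply Lemma 4(1) to $q=\lfloor n/k\rfloor$ disjoint groups of $k$ coordinates of $Uw$. This bounds the integral by $q^{-1}\lambda(q)^2\|\operatorname{row}w\|^2$. Since $n/2k\le q\le n$, (5) follows from (3).

**Step 2.** Let $a\ne0$ be a tuple of $d\times d'$ matrices. Put $\alpha=\|\sum a_k^*a_k\|^{1/2}$ and $\beta=\|\sum a_ka_k^*\|^{1/2}$. We claim that
$$|a|_w\lesssim(dd')^{1/4}\alpha^{1-\theta}\beta^\theta.\tag{6}$$
Let $h^2=\sum\|a_k\|_2^2$, so that $\alpha^2\le h^2\le\min(d'\alpha^2,d\beta^2)$. The operator $\hat a:\ell_2^n\to S_2$, $e_k\mapsto a_k$, has norm at most $\sqrt d\,\alpha$.

For $j\ge0$ put $s_j=2^{-j}\sqrt d\,\alpha$. Let $P_j$ be the spectral projection of $|\hat a|$ for $(s_j/2,s_j]$, and let $k_j$ be its rank. Then
$$s_j^2k_j\le h^2\min(4,\,4^{-j}dn).\tag{7}$$
Let $a^{(j)}$ be the tuple associated with $\hat aP_j$. We have
$$a=\sum_ja^{(j)},\qquad\Big\|\sum_ka_k^{(j)*}a_k^{(j)}\Big\|\le\alpha^2,\qquad a^{(j)}\cdot x=a^{(j)}\cdot(P_jx).$$
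Apply Lemma 5(3) with $s=s_j$ and $m=4^j$, and then (5). This gives $|a^{(j)}|_w\lesssim s_j\lambda(4^j)k_j^{1/2-\kappa}$. For $0<\varepsilon<1/4$, (3) and (7) give
$$\sum_js_j\lambda(4^j)k_j^{1/2-\kappa}\le C_\varepsilon(d\alpha^2)^\kappa\sum_j4^{j\varepsilon}(s_j^2k_j)^{1/2-\kappa}\le C'_\varepsilon(dn)^\varepsilon(d\alpha^2)^\kappa(h^2)^{1/2-\kappa}.$$
Finally,
$$(d\alpha^2)^\kappa(h^2)^{1/2-\kappa}\le(d\alpha^2)^\kappa(d'\alpha^2)^{1/4}(d\beta^2)^{1/4-\kappa}=(dd')^{1/4}\alpha^{1-\theta}\beta^\theta.$$
This proves (6).

**Step 3.** The numbers $\alpha$ and $\beta$ are the norms of $a$ in $M_{d,d'}(C^n)$ and $M_{d,d'}(R^n)$. They differ by a factor of at most $\sqrt n$. So Lemma 6 splits an element of the unit ball of $M_{d,d'}(H^n)$ into $O(\log2n)$ pieces, each with $\alpha^{1-\theta}\beta^\theta\le3$. Therefore
$$|a|_w\lesssim(dd')^{1/4}\|a\|_{M_{d,d'}(H^n)}.\tag{8}$$

Now let $\|a\|_{S_2^D(H^n)}<1$. Write $a=\xi b\eta$, where $\xi,\eta\ge0$, $\|\xi\|_4,\|\eta\|_4\le1$ and $\|b\|_{M_D(H^n)}\le1$. For $i\ge0$, let $p_i$ and $q_i$ be the spectral projections of $\xi$ and $\eta$ for $(2^{-i-1},2^{-i}]$, with ranks $d_i$ and $d_i'$. By (8),
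$$|a|_w\le\sum_{i,j}2^{-i-j}|p_ibq_j|_w\lesssim\sum_i2^{-i}d_i^{1/4}\sum_j2^{-j}(d_j')^{1/4}.$$
Since $2^{-i}d_i^{1/4}\le\min(2,2^{-i}D^{1/4})$, and likewise for $d_j'$, both sums are $O(\log2D)$. $\square$

**Proposition 9.** For every $n$ there is $w\in X^n$ such that, for all $D$ and all $a\in M_D\otimes H^n$,
$$\|a\|_{S_2(H^n)}\lesssim|a|_w\lesssim\|a\|_{S_2(H^n)}.$$

*Proof.* By Lemma 4(3) and (3), there is $w$ with
$$\|\operatorname{row}w\|=n^{1/2-\kappa},\qquad\|\operatorname{col}w\|\ge\tfrac12n^{1/2+\kappa}.$$
Proposition 8 gives the upper bound.

By duality there is $w'\in S_2(E')^n$ with $\|\operatorname{row}w'\|=n^{1/2-\kappa}$ and $\sum\langle w_k,w_k'\rangle\ge n/2$. Since $H'=H$, there is also $a'\in S_2^D(H^n)$ of norm one with $\sum\operatorname{tr}(a_ka_k')=\|a\|$. The orthogonality relations on $U(n)$ give
$$|a|_w\,|a'|_{w'}\ge\Big|\int\langle a\cdot Uw,\,a'\cdot\bar Uw'\rangle\,dU\Big|=\frac{\|a\|}n\sum_k\langle w_k,w_k'\rangle\ge\frac{\|a\|}2.$$
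By Lemma 4(2), $E'$ has the same index $\kappa$ as $E$. So Proposition 8, applied to $E'$, gives $|a'|_{w'}\lesssim1$. $\square$

**Proposition 10.** $H$ embeds completely isometrically in an ultrapower of $X$.

*Proof.* Identify $H^n\otimes H^{n'}$ with $H^{nn'}$ as vector spaces. The operator matrix norms over $C$ and over $R$ are multiplicative under this product. By bilinear interpolation, those over $H$ are submultiplicative. By (F1), the $S_2(H)$-norms are submultiplicative too. They are also self-dual, so testing against products of norming elements gives
$$\|a\otimes b\|_{S_2(H^{nn'})}=\|a\|_{S_2(H^n)}\|b\|_{S_2(H^{n'})}.$$

Fix $n$. For each $N$, take $w\in X^{n^N}$ from Proposition 9. Define $u_N:H^{n^N}\to L_2(U(n^N);X)$ by $u_N(e_k)(U)=(Uw)_k$. For $a\in M_D\otimes H^n$, the number $\|u_N(a^{\otimes N})\|=|a^{\otimes N}|_w$ is within a factor $C_\varepsilon(nD)^{N\varepsilon}$ of $\|a\|^N$, for every $\varepsilon>0$. Hence Lemma 3 applies to $F=H^n$ and the class of all matrices.

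Consider the triples $i=(n,\mathcal A_0,\delta)$, where $0<\delta<1$ and $\mathcal A_0$ is a finite set of matrices over $H^n$ containing $e_1,\dots,e_n$. They form a directed set in the obvious way. Let $u_i$ be the map given by Lemma 3, extended by zero to the other basis vectors.

Along an ultrafilter $\mathcal U$ refining the order filter, $\|u_i(a)\|\to\|a\|$ for every matrix $a$ over $\bigcup_nH^n$. By (F1) and (F2), $(u_i)_i$ is a complete isometry from this dense subspace of $H$ into $X_{\mathcal U}$. It extends to $H$. $\square$

## 7. Proofs of Theorem C and Corollary D

We use the standard Banach space isometry
$$C_a\otimes_hR_b=S_r,\qquad2/r=1/a+1/b.\tag{9}$$
See, for example, the proof of [P, Theorem 5.2].

**Theorem C(1).** Define $p_0$ by $1/p_0=1/2+2\max(\kappa,\tilde\kappa)$. Every operator space has operator type 1, so Proposition 7 gives $p(E)\ge p_0$. By Proposition 10 or its transposed version, $R_{p_0}$ or $C_{p_0}$ embeds completely isometrically in an ultrapower of $X$.

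Conversely, let $1\le s\le2$ and suppose that $R_s$ embeds completely isomorphically in $X_{\mathcal U}$. The case of $C_s$ is symmetric. Suppose that $E$ has operator type $q$. By Minkowski's inequality, so does $X$.

The inclusion $L_2(\Omega;X)\to L_q(\Omega;X)$ is completely contractive, so $S_q(X)$ has Banach type $q$. By (F2), so do $S_q(X_{\mathcal U})$ and $S_q(R_s)$. By (9), the last space contains $S_r$ with $2/r=1/q+1/s$. This forces $r\ge q$, that is, $q\le s$.

Hence $p(E)\le s$ for every such $s$. Taking $s=p_0$ proves (4) and part 1.

**Theorem C(2).** If $X$ contains the $R^n$ or the $C^n$ uniformly, then $R=C_1$ or $C=R_1$ embeds completely isomorphically in an ultrapower of $X$. By part 1, $p(E)=1$.

If $p(E)=1$, then by (4) and symmetry we may assume $\kappa=1/4$, so that $H=C$. Fix $n$, and restrict the maps $u_i$ of Proposition 10 to $C^n$. Along $\mathcal U$ they become almost isometric on the finite-dimensional space $M_n(C^n)$.

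The cb-norm of a map on $C^n$ is determined at level $n$, since $\|u\|_{cb}=\|(ue_1,\dots,ue_n)\|_{M_{1,n}(X)}$. The same holds for maps into $C^n\subset M_n$, by Smith's lemma. Therefore $\|u_i\|_{cb}\|u_i^{-1}\|_{cb}\to1$ along $\mathcal U$. $\square$

**Corollary D(1).** By Lemma 4(2) and its transposed version, passing from $E$ to $E^*$ exchanges $\lambda$ and $\rho$. So (4) gives $p(E^*)=p(E)$. Write $p$ for this number.

By taking adjoints, operator type $s$ of $E^*$ implies operator cotype $s'$ of $E$. Hence the infimum of the operator cotypes is at most $p'$.

Conversely, suppose that $E$ has operator cotype $q<\infty$. By Minkowski's inequality, so does $X$. Since $L_q(\Omega;X)\to L_2(\Omega;X)$ is completely contractive, $S_q(X)$ has Banach cotype $q$. By Theorem C, so does $S_q(R_p)$ or $S_q(C_p)$. By (9) and $R_p=C_{p'}$, each of these contains $S_r$ with $2/r=1/p'+1/q$. This forces $r\le q$, that is, $q\ge p'$.

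**Corollary D(2).** The hypothesis says that $X$ has Banach type 2 or Banach cotype 2. The norm of a row or column does not change when its entries are multiplied by unimodular scalars. So $\lambda$ and $\rho$ are bounded: by their definition in the first case, and by Lemma 4(1) and its transpose in the second.

For every $U\in U(n)$ and $x\in X^n$,
$$\ell(Ux)\le\rho(n)\|\operatorname{col}(Ux)\|=\rho(n)\|\operatorname{col}x\|\le\rho(n)\lambda(n)\ell(x).$$
Apply this to $U=\mathcal F_n\operatorname{diag}(\epsilon_k)$ and to its inverse. Since $\mathbb E\,\ell(Ux)^2=\mathbb E\|\sum\epsilon_kx_k\|^2$, the space $X$ has both type 2 and cotype 2. Thus $E$ has operator type 2 and operator cotype 2. By [GP, Theorem 3.10], $E$ is completely isomorphic to some $OH(I)$. $\square$
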